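\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Heat Maximal Operators, Riesz Transforms, and Muckenhoupt Weights
on Nonamenable Graphs and Manifolds
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 42B25;
Secondary 42B20, 58J35, 05C81, 43A85.\endgraf
\emph{Key words and phrases}. nonamenable space, Riesz transform, heat maximal
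operator, Muckenhoupt weight, factorization.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a nonamenable graph of bounded degree or a nonamenable Riemannian
manifold of bounded geometry, and let $p\in(1,\infty)$. We prove that a single
class of weights $w$ characterizes each of the following properties on
$L^p(w)$: the boundedness of the heat maximal operator, the boundedness of the
Riesz transform together with its adjoint, the bounded analyticity of the heat
semigroup, and its exponential decay. The class consists of the local $A_p$
weights which, at unit scale, have the form $uv^{1-p}$ with $u$ and $v$
strictly superharmonic. Thus the theorems of Muckenhoupt, of
Hunt--Muckenhoupt--Wheeden, and of Jones have counterparts on all nonamenable
Cayley graphs and on all symmetric spaces of noncompact type, of any rank. On
$k$-ary trees and real hyperbolic spaces the class coincides with the two-layer
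class recently found for the Hardy--Littlewood maximal operator. On $k$-ary
trees the Riesz transform alone characterizes it, whereas in general the
adjoint cannot be omitted. As applications, we obtain the open property, an
extrapolation theorem, and vector-valued inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of weights on $\mathbb R^n$ rests on three theorems. For
$p\in(1,\infty)$, Muckenhoupt \cite{M} proved that the Hardy--Littlewood
maximal operator $M$, or equivalently the heat maximal operator, is bounded on
$L^p(w)$ exactly when $w\in A_p$. Hunt, Muckenhoupt, and Wheeden \cite{HMW}
showed that the same class characterizes the boundedness of the Hilbert
transform; for the Riesz transforms, see \cite{CF} and \cite[Chapter V]{S93}.
Jones \cite{J} then identified $A_p$ with the set of products $uv^{1-p}$ of
$A_1$ weights. Weighted estimates for Riesz transforms are also available on
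doubling manifolds and graphs with Gaussian heat kernel bounds \cite{AM,BM}.

We next recall what is known when the volume grows exponentially. The weak type
$(1,1)$ of $M$ was proved by Str\"omberg \cite{Str} on symmetric spaces of
noncompact type and by Naor and Tao \cite{NT}, among others, on the rooted
$k$-ary tree $T$. Ombrosi and Rivera-R\'{\i}os \cite{OR} observed that the ball
$A_p$ condition is not the right one on $T$ and found sufficient conditions.
These were extended to real hyperbolic spaces $\mathbb H^n$ in \cite{AO} and to
harmonic $NA$ groups in \cite{GRS}. Recently, Yang, Yuan, and Zhang \cite{YYZ}
characterized the boundedness of $M$ on $L^p(w)$ over $T$, both by a two-layer
condition $w\in\mathscr A_p$ and by the exponential decay of the spherical
averages. Rana \cite{Ra} obtained the corresponding theorem on $\mathbb H^n$.
Both proofs cut a sphere into layers, which is a feature of negative curvature.
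For operators with cancellation, we know only of sufficient conditions, such as
\cite[Theorem 5.2]{YYZ} and, for the functional calculus, \cite{DKP}.

Two questions therefore arise. Does the new class also characterize the
boundedness of singular integrals? Is there a Muckenhoupt theory which needs
neither hyperbolicity nor regular volume growth? In this article we answer both
questions affirmatively. The averages we use are those of the heat semigroup,
and the only large-scale hypothesis is nonamenability.

Throughout, $(X,d,\mu)$ is a space of one of two kinds.
\begin{itemize}
\item An infinite connected \emph{graph} of bounded degree. Here $\mu(x)$ is
the degree of $x$,
\[
Lf(x):=\frac1{\mu(x)}\sum_{y\sim x}[f(x)-f(y)],\qquad
\nabla f(x):=\Big(\frac{f(y)-f(x)}{\sqrt{2\mu(x)}}\Big)_{y\sim x}.
\]
\item A complete connected noncompact Riemannian \emph{manifold} of dimension
$n$, with positive injectivity radius, whose curvature tensor is bounded
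together with each of its covariant derivatives. Here $\mu$ is the volume and
$L:=-\Delta$.
\end{itemize}
We always assume that $X$ is \emph{nonamenable}, that is,
\begin{equation}\label{cheeger}
\int_X|f|\,d\mu\lesssim\int_X|\nabla f|\,d\mu
\end{equation}
for all compactly supported Lipschitz functions $f$. This is equivalent to $L$
having a spectral gap on $L^2(\mu)$ (see \cite{Bu,Do}). Examples are all
symmetric spaces of noncompact type, all harmonic $NA$ groups, all Cayley graphs
of nonamenable groups, and all normal covers of compact manifolds with
nonamenable deck group. Let $H_t:=e^{-tL}$, with kernel $h_t$. By interpolation,
for any $p\in(1,\infty)$ there exists $\gamma>0$ such that
\begin{equation}\label{gap}
\|H_t\|_{L^p(\mu)\to L^p(\mu)}\le e^{-\gamma t},\qquad t>0.
\end{equation}
The \emph{heat maximal operator}, the \emph{Green operator}, and the
\emph{Riesz transform} are
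\[
H^*f:=\sup_{t>0}H_t|f|,\qquad G:=\int_0^\infty H_t\,dt,\qquad
R:=\nabla L^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty\nabla H_t\,\frac{dt}{\sqrt t}.
\]

A \emph{weight} is an almost everywhere positive, locally integrable function
$w$. We write $L^p(w):=L^p(w\,d\mu)$, $\sigma:=w^{1-p'}$,
$\langle f\rangle_B:=\mu(B)^{-1}\int_Bf\,d\mu$, and
$\tw(x):=\langle w\rangle_{B(x,1)}$, all balls being closed. We say that
$w\in A_p^{\loc}$ if
\[
[w]_{A_p^{\loc}}:=\sup_B\,\langle w\rangle_B\langle\sigma\rangle_B^{p-1}<\infty,
\]
where $B$ ranges over the balls of radius at most $1$.

\begin{definition}\label{def}
A measurable function $u:X\to(0,\infty)$ is \emph{strictly superharmonic} if
there exists $\varepsilon>0$ such that $H_tu\le e^{-\varepsilon t}u$ for all
$t>0$. For $p\in(1,\infty)$, the \emph{superharmonic Muckenhoupt class}
$\A_p(X)$ consists of all $w\in A_p^{\loc}$ such that $\tw\sim uv^{1-p}$ for
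some strictly superharmonic $u$ and $v$.
\end{definition}

\begin{remark}
On a graph, and for $C^2$ functions on a manifold, strict superharmonicity is
the pointwise inequality $Lu\ge\varepsilon u$. On a graph, $w\in A_p^{\loc}$
just means that $w(x)\sim w(y)$ for neighbors $x$ and $y$. If $u$ and $v$ are
positive eigenfunctions of $L$ with positive eigenvalues, then
$uv^{1-p}\in\A_p(X)$ by Harnack's inequality.
\end{remark}

Our main result is as follows.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$ and let $w$ be a weight on $X$. Then the following six
statements are equivalent.
\begin{itemize}
\item[\rm(i)] $w\in\A_p(X)$.
\item[\rm(ii)] $H^*$ is bounded on $L^p(w)$.
\item[\rm(iii)] $R$ is bounded both on $L^p(w)$ and on $L^{p'}(\sigma)$.
\item[\rm(iv)] The heat semigroup is bounded analytic on $L^p(w)$, that is,
$H_t$ and $tLH_t$ are bounded on $L^p(w)$ uniformly in $t>0$.
\item[\rm(v)] There exists $\varepsilon>0$ such that
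$\|H_t\|_{L^p(w)\to L^p(w)}\lesssim e^{-\varepsilon t}$ for all $t>0$.
\item[\rm(vi)] $w\in A_p^{\loc}$ and $G$ is bounded on $L^p(w)$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[\rm(i)] The second half of (iii) says that the adjoint of $R$ is bounded
on $L^p(w)$. On $\mathbb R^n$ this is automatic, because the Riesz transforms
are antisymmetric. Unweighted bounds for $R$ under a spectral gap go back to
Lohou\'e \cite{Lo}.
\item[\rm(ii)] Nonamenability cannot be removed. On an amenable $X$, the weight
$w\equiv1$ satisfies (ii) and (iv) by Stein's theorems \cite{S70}, but not (v).
\item[\rm(iii)] The substance of the theorem is that each of (ii), (iii), and
(iv) forces decay. For (ii) and (iv), we show that a bounded heat semigroup
which does not decay on $L^p(w)$ carries waves that travel with positive speed
across the level sets of $\log\tw$. This combines Davies's exponential twisting
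\cite{Da} with Kato's reduction process \cite{Ka}. That a drift obstructs
maximal inequalities is known for convolution powers on $\mathbb Z$ \cite{BJR}.
For (iii), we apply \eqref{cheeger} to the product $L^{-1/2}f\cdot L^{-1/2}g$.
\end{itemize}
\end{remark}

On the tree we can say more. For $x\in T$, let $D_m(x)$ be the set of
descendants of $x$ at distance $m$. Following \cite{YYZ}, we write
$w\in\mathscr A_p$ if, for some $\varepsilon>0$ and all $x$, $j$, and $m$,
\[
w(D_j(x))\,[\sigma(D_m(x))]^{p-1}\lesssim k^{(p-\varepsilon)(j+m)}.
\]

\begin{theorem}\label{tree}
Let $k\ge2$, let $T$ be the infinite rooted $k$-ary tree, and let
$p\in(1,\infty)$. Then $\A_p(T)=\mathscr A_p$. Moreover, $R$ is bounded on
$L^p(w)$ if and only if $w\in\mathscr A_p$.
\end{theorem}

\begin{corollary}\label{hyp}
Let $n\ge2$ and $p\in(1,\infty)$. The centered Hardy--Littlewood maximal
operator on $\mathbb H^n$ is bounded on $L^p(w)$ if and only if
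$w\in\A_p(\mathbb H^n)$, and hence if and only if $R$ and its adjoint are
bounded on $L^p(w)$.
\end{corollary}

In general, both halves of Theorem \ref{main}(iii) are needed.

\begin{proposition}\label{example}
There exist a nonamenable graph $X$ of bounded degree and a weight
$w\notin\A_2(X)$ such that $R$ is bounded on $L^2(w)$ and every $H_t$ is a
contraction on $L^2(w)$.
\end{proposition}

We do not know whether the adjoint can be omitted on every nonamenable Cayley
graph. We also do not treat weak-type inequalities, and we compare $\A_p(X)$
with the weights for $M$ only on $T$ and $\mathbb H^n$.

The rest of the article is arranged in four sections. Section \ref{s2} contains
the local theory and the consequences of exponential decay. In Section \ref{s3}
we derive decay from (ii), (iii), or (iv), and finish the proof of Theorem
\ref{main}. Section \ref{s4} proves Theorem \ref{tree}, Corollary \ref{hyp}, and
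Proposition \ref{example}. Section \ref{s5} gives the open property and
extrapolation.

Finally, we fix some conventions. We write $p':=p/(p-1)$. The notation
$a\lesssim b$ means $a\le Cb$ with $C$ independent of the main parameters, and
$a\sim b$ means $a\lesssim b\lesssim a$. An operator is bounded on $L^p(w)$ if
the norm inequality holds for all bounded, compactly supported functions. When
$p$ is clear, $\|S\|_w$ denotes the norm of $S$ on $L^p(w)$. We use freely that
the spectral radius of a positive operator on $L^p$ lies in its spectrum, and
hence is an approximate eigenvalue.

\section{Superharmonic Muckenhoupt Weights}\label{s2}

We begin with standard facts. Unit balls have measure $\sim1$, and
$\mu(B(x,r))\lesssim e^{Cr}$. For any ball $B$ of radius $r\in(0,1]$,
\begin{equation}\label{lower}
h_{r^2}(x,y)\gtrsim1/\mu(B),\qquad x,y\in B,
\end{equation}
and
\begin{equation}\label{harnack}
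h_t(x,y)\lesssim h_s(x',y)\qquad\text{if }t\ge1,\ s-t\in[1,2],\ d(x,x')\le1.
\end{equation}
On manifolds these are the estimates of Li and Yau \cite{LY}. On graphs they
follow from the semigroup law and $H_t=e^{-t}\sum_jt^j(I-L)^j/j!$.

We call a kernel \emph{rapidly decreasing} if it is $O(e^{-Ad(x,y)})$ for every
$A>0$. On a graph, the above series shows that
$\sup_{t\le1}(h_t+|\partial_th_t|+|\nabla_xh_t|)$ is rapidly decreasing. On a
manifold, with $d:=d(x,y)$ and $t\in(0,1]$, we have
\begin{equation}\label{gauss}
h_t+t|\partial_th_t|+t^{1/2}|\nabla_xh_t|+t|\nabla_x^2h_t|
+t|\nabla_x\nabla_yh_t|\lesssim t^{-n/2}e^{-cd^2/t}
\end{equation}
and, for $d$ smaller than a fixed constant,
\begin{equation}\label{parametrix}
\big|\nabla_x\big[h_t(x,y)-(4\pi t)^{-n/2}e^{-d^2/(4t)}\big]\big|
\lesssim1+t^{-n/2}e^{-cd^2/t}.
\end{equation}
Estimate \eqref{gauss} is the Gaussian bound \cite{CLY} combined with interior
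parabolic estimates. Estimate \eqref{parametrix} comes from the
Minakshisundaram--Pleijel expansion, which is uniform under bounded geometry
(see \cite{Ro}). In both settings, $h_1$ and $\nabla_xh_1$ are rapidly
decreasing.

\begin{lemma}\label{chain}
Let $r_1\in(0,1]$, with $r_1=1$ if $X$ is a graph. Suppose that
$\langle w\rangle_B\langle\sigma\rangle_B^{p-1}\lesssim1$ for all balls $B$ of
radius at most $r_1$. Then $w\in A_p^{\loc}$ and
\[
\tw(x)\lesssim e^{Cd(x,y)}\tw(y),\qquad
\langle\sigma\rangle_{B(x,1)}\sim\tw(x)^{1-p'}.
\]
\end{lemma}

\begin{proof}
Let $B$ have radius $r_1$, and let $E\subset B$ satisfy $\mu(E)\gtrsim\mu(B)$.
By H\"older's inequality,
\[
\mu(E)^p\le w(E)\sigma(B)^{p-1}\lesssim w(E)\mu(B)^p/w(B).
\]
Thus $w(B)\lesssim w(E)$, and likewise $\sigma(B)\lesssim\sigma(E)$. Take for
$E$ a ball of radius $r_1/2$, which on a graph is a vertex, and move it along a
geodesic. We find that the $w$-measure and the $\sigma$-measure of such a ball
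change by a factor of at most $Ce^{Cs}$ when its center moves a distance $s$.
Any ball of radius in $[r_1,1]$ contains one such ball and is covered by
boundedly many. Together with H\"older's inequality, this proves the lemma.
\end{proof}

\begin{lemma}\label{local}
Let $w\in A_p^{\loc}$. The following hold, with bounds depending only on $X$,
$p$, and $[w]_{A_p^{\loc}}$.
\begin{itemize}
\item[\rm(i)] An operator with a rapidly decreasing kernel is bounded from
$L^p(W_1)$ to $L^p(W_2)$ for any $W_1,W_2\in\{w,\tw\}$.
\item[\rm(ii)] The operators $H^0f:=\sup_{t\le1}(H_t|f|+t|LH_tf|)$ and
$R^0:=\int_0^1t^{-1/2}\nabla H_t\,dt$ are bounded on $L^p(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
To prove (i), cover $X$ by balls $B_i:=B(x_i,1)$ of bounded overlap, and let
$S$ be the operator. By H\"older's inequality and Lemma \ref{chain}, for any
$A>0$,
\[
\|\one_{B_i}Sf\|_{L^p(W_2)}\lesssim\sum_je^{-Ad(x_i,x_j)}
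\Big[\frac{\tw(x_i)}{\tw(x_j)}\Big]^{1/p}\|\one_{B_j}f\|_{L^p(W_1)}.
\]
For large $A$ this matrix has bounded row and column sums, and (i) follows.

On a graph, (ii) is a consequence of (i). On a manifold, fix a small $r_0>0$.
Take a partition of unity $\{\chi_i\}$ subordinate to balls $B(x_i,r_0)$ with
$r_0/2$-separated centers. Take also cutoffs $\eta_i$ supported in
$B(x_i,3r_0)$ and equal to $1$ on $B(x_i,2r_0)$. All these functions can be
chosen with uniformly bounded derivatives. Let $S\in\{H^0,R^0\}$. By
\eqref{gauss}, $\sum_i(1-\eta_i)|S(\chi_if)|$ is dominated by an operator with a
rapidly decreasing kernel, so (i) applies to it.

Now work in normal coordinates at $x_i$. By \eqref{gauss}, $\eta_iH^0(\chi_if)$
is dominated by the Euclidean maximal function of $\chi_if$. Also
$\eta_iR^0\chi_i$ is a Calder\'on--Zygmund operator with uniform constants,
since $R^0$ is bounded on $L^2(\mu)$ by the spectral theorem. The restriction of
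$w$ to a coordinate cube containing $B(x_i,3r_0)$ extends by reflection to a
weight in $A_p(\mathbb R^n)$ with controlled constant \cite[Lemma 1.1]{Ry}. The
Euclidean theorems \cite{M,CF} and the bounded overlap of the balls
$B(x_i,3r_0)$ now give (ii).
\end{proof}

Lemma \ref{local}(i), applied to $H_1$, yields a transfer principle. If
$w\in A_p^{\loc}$ and $W_1,W_2\in\{w,\tw\}$, then
\begin{equation}\label{transfer}
\|H_1SH_1\|_{W_1}\lesssim\|S\|_{W_2}
\end{equation}
for any sublinear operator $S$. Since $\tw\in A_p^{\loc}$ as well, Lemma
\ref{local}(ii) shows that Theorem \ref{main}(v) holds for $w$ if and only if it
holds for $\tw$.

\begin{lemma}\label{locnec}
Each of the statements {\rm(ii)--(v)} of Theorem \ref{main} implies that
$w\in A_p^{\loc}$.
\end{lemma}

\begin{proof}
Under (ii), (iv), or (v), we have $\sup_{t\le1}\|H_t\|_w<\infty$. By
\eqref{lower}, the operators $f\mapsto\one_B\langle f\rangle_B$ are then
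uniformly bounded on $L^p(w)$ for balls of radius at most $1$. This is the
condition $A_p^{\loc}$. We now assume (iii) and distinguish two cases.

\emph{Case (1)} $X$ is a graph. Let $x$ and $y$ be neighbors,
$e_x:=\one_{\{x\}}/\mu(x)$, and $u_x:=L^{-1/2}e_x$. Since $L\le2$,
\[
[u_x(x)-u_x(y)]+[u_y(y)-u_y(x)]
=\big\langle L^{-1/2}(e_x-e_y),e_x-e_y\big\rangle\gtrsim1.
\]
After interchanging $x$ and $y$ if necessary, we have $|Re_x|(y)\gtrsim1$. The
two bounds in (iii) give $w(y)\lesssim w(x)$ and $\sigma(y)\lesssim\sigma(x)$.
Hence $w(x)\sim w(y)$.

\emph{Case (2)} $X$ is a manifold. Then $n\ge2$, because the line is amenable.
Writing $\nabla H_t=\nabla H_{1/2}H_{t-1}H_{1/2}$, we see from \eqref{gauss} and
the spectral gap that $\sup_{x,y}|\nabla_xh_t(x,y)|$ decays exponentially for
$t\ge1$. By \eqref{parametrix}, the kernel of $R$ is therefore
\[
-c_nd^{-n}\nabla_xd+O(d^{1-n})\qquad\text{as }d=d(x,y)\to0,
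\]
uniformly, where $c_n>0$. Let $B$ and $B'$ be balls of radius $r\le r_1$ whose
centers $x_0$ and $x_1$ are at distance $10r$. If $r_1$ is small, then, for
$x\in B'$ and $y\in B$, the component of the kernel along $-\nabla_xd(x,x_0)$ is
$\gtrsim r^{-n}$. Thus $|Rf|\gtrsim\langle f\rangle_B$ on $B'$ for any
$f\ge0$ supported in $B$. Taking $f:=\min\{\sigma,N\}\one_B$ and letting
$N\to\infty$, we obtain $w(B')\sigma(B)^{p-1}\lesssim r^{np}$. We multiply this
by the same inequality with $B$ and $B'$ interchanged, and use
$w(B')\sigma(B')^{p-1}\ge\mu(B')^p$. This gives
$w(B)\sigma(B)^{p-1}\lesssim r^{np}$, and Lemma \ref{chain} finishes the proof.
\end{proof}

\begin{proposition}\label{easy}
In Theorem \ref{main}, statements {\rm(i)}, {\rm(v)}, and {\rm(vi)} are
equivalent, and they imply {\rm(ii)}, {\rm(iii)}, and {\rm(iv)}. The resulting
bounds depend only on $X$, $p$, and $[w]_p:=[w]_{A_p^{\loc}}+\|G\|_w$.
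\end{proposition}

\begin{proof}
Statement (v) implies (vi) by Lemma \ref{locnec} and integration in $t$. Assume
(vi) and let $\varepsilon:=1/(2\|G\|_w)$. Since
$G^{j+1}=\int_0^\infty t^jH_t\,dt/j!$, the operator
\[
G_\varepsilon:=\int_0^\infty e^{\varepsilon t}H_t\,dt
=\sum_{j\ge0}\varepsilon^jG^{j+1}
\]
is bounded on $L^p(w)$. By \eqref{harnack},
$\sup_{t\ge1}e^{\varepsilon t}H_t|f|\lesssim G_\varepsilon|f|$. With Lemma
\ref{local}(ii), this gives (ii) and (v). For $t\ge1$ we have
$LH_t=(LH_1)H_{t-1}$ and $\nabla H_t=(\nabla H_1)H_{t-1}$. Hence Lemma
\ref{local} and (v) give (iv) and the boundedness of $R$ on $L^p(w)$. As $G$ is
symmetric, (vi) also holds for $\sigma$ and $p'$. Thus (iii) follows.

Next assume (i), and let $\varepsilon$ serve for both $u$ and $v$. For $f\ge0$,
H\"older's inequality gives $(H_tf)^p\le(H_tv)^{p-1}H_t(f^pv^{1-p})$, and so
\begin{equation}\label{schur}
\int(H_tf)^puv^{1-p}\,d\mu
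\le e^{-(p-1)\varepsilon t}\int f^pv^{1-p}H_tu\,d\mu
\le e^{-p\varepsilon t}\int f^puv^{1-p}\,d\mu.
\end{equation}
Thus (v) holds for $\tw$, and hence for $w$.

Finally, assume (v). For small $\varepsilon>0$, the operator $G_\varepsilon$ is
bounded on $L^p(\tw)$ and on $L^{p'}(\tw^{1-p'})$. We use the algorithm of
\cite{CJR}. The sublinear operator
\[
S\varphi:=\big[\tw^{1/p}G_\varepsilon(|\varphi|^{p'}\tw^{-1/p})\big]^{1/p'}
+\big[\tw^{-1/p}G_\varepsilon(|\varphi|^{p}\tw^{1/p})\big]^{1/p}
\]
is bounded on $L^{pp'}(\mu)$. Fix $\varphi>0$ in this space and let
$\Phi:=\sum_{j\ge0}(2\|S\|)^{-j}S^j\varphi$, so that $S\Phi\le2\|S\|\Phi$. Then
$u_0:=\Phi^p\tw^{1/p}$ and $v_0:=\Phi^{p'}\tw^{-1/p}$ satisfy, almost
everywhere,
\[
G_\varepsilon u_0\lesssim u_0,\qquad G_\varepsilon v_0\lesssim v_0,\qquad
\tw=u_0v_0^{1-p}.
\]
Let $u:=\int_1^\infty e^{\varepsilon t}H_tu_0\,dt$, and define $v$ from $v_0$ in
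the same way. Clearly $H_tu\le e^{-\varepsilon t}u$ and
$H_tv\le e^{-\varepsilon t}v$. By \eqref{lower} and \eqref{harnack}, for almost
every $x'\in B(x,1)$,
\[
\langle u_0\rangle_{B(x,1)}\lesssim u(x)\lesssim G_\varepsilon u_0(x')
\lesssim u_0(x').
\]
Hence $u(x)\sim\operatorname{ess\,inf}_{B(x,1)}u_0$, and this quantity is
positive and finite. The same holds for $v$. On $B(x,1)$ we have
$u_0\sim\tw(x)v_0^{p-1}$ by Lemma \ref{chain}. Therefore $\tw\sim uv^{1-p}$,
which is (i).
\end{proof}

\section{Traveling Waves, Isoperimetry, and Strong-Type Characterizations}
\label{s3}

It remains to show that each of (ii), (iii), and (iv) in Theorem \ref{main}
implies decay. We treat (ii) and (iv) in Subsection \ref{s31} and (iii) in
Subsection \ref{s32}.

\subsection{The Heat Maximal Operator and Analyticity}\label{s31}

The first lemma is a first-order perturbation formula at a spectral point which
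need not be isolated.

\begin{lemma}\label{wave}
Let $\zeta\mapsto A_\zeta$ be an entire family of bounded operators on a
uniformly convex complex Banach space $E$. Suppose that $A:=A_0$ is power
bounded and has $1$ as an approximate eigenvalue. Then there exists
$a\in\mathbb C$ with the following property. For any finite set
$Z\subset\mathbb C$, any $\eta>0$, and any sufficiently large $N\in\mathbb N$,
there exists a unit vector $\varphi\in E$ such that
\begin{equation}\label{eqwave}
\big\|A_{\zeta/N}^j\varphi-e^{a\zeta j/N}\varphi\big\|<\eta,
\qquad\zeta\in Z,\quad0\le j\le N.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be an ultrapower of $E$ along a free ultrafilter on
$\mathbb N$. It is uniformly convex, and hence reflexive. Bounded operators on
$E$ act on $\mathcal E$ with the same norm. For fixed $Z$ and $N$, condition
\eqref{eqwave} consists of finitely many strict inequalities, so it suffices to
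find $\varphi$ in $\mathcal E$.

The space $F:=\ker(I-A)\subset\mathcal E$ is nonzero. By the mean ergodic
theorem, there is a bounded projection $\Pi$ onto $F$ whose kernel is the
closure of $(I-A)\mathcal E$. Let $B$ be the derivative of $A_\zeta$ at $0$, and
let $a$ be an approximate eigenvalue of $\Pi B|_F$. Given $\delta>0$, choose a
unit vector $\varphi\in F$ with $\|\Pi B\varphi-a\varphi\|<\delta$. Then choose
$\psi\in\mathcal E$ with
\[
\|B\varphi-a\varphi-(I-A)\psi\|<2\delta.
\]
For $\varphi_\xi:=\varphi+\xi\psi$ and $|\xi|\le1$, Taylor's formula gives
\begin{equation}\label{onestep}
\|(A_\xi-e^{a\xi})\varphi_\xi\|\le2\delta|\xi|+C_\psi|\xi|^2.
\end{equation}
Let $C_0:=\sup_j\|A^j\|$. Expanding $[A+(A_\xi-A)]^j$, we obtain
$\|A_\xi^j\|\le C_0(1+C_0\|A_\xi-A\|)^j$. Hence, for $\xi=\zeta/N$ with
$\zeta\in Z$, $j\le N$, and $N$ large, both $\|A_\xi^j\|$ and $|e^{a\xi j}|$ are
bounded by a constant depending on $Z$, but not on $N$ or $\delta$. Now
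\[
A_\xi^j\varphi_\xi-e^{a\xi j}\varphi_\xi
=\sum_{i=0}^{j-1}e^{a\xi(j-1-i)}A_\xi^i(A_\xi-e^{a\xi})\varphi_\xi .
\]
By \eqref{onestep} and $\|\varphi_\xi-\varphi\|=|\xi|\|\psi\|$, the left-hand
side of \eqref{eqwave} is at most $C_Z\delta+C_{Z,\psi}/N$. Choosing first
$\delta$ small and then $N$ large proves the lemma.
\end{proof}

\begin{proposition}\label{heat}
Each of {\rm(ii)} and {\rm(iv)} in Theorem \ref{main} implies {\rm(v)}.
\end{proposition}

\begin{proof}
By Lemmas \ref{locnec} and \ref{chain}, $w\in A_p^{\loc}$, and
$b:=p^{-1}\log\tw$ satisfies $|b(x)-b(y)|\lesssim1+d(x,y)$. Let $A_\zeta$ be the
operator on $L^p(\mu)$ with kernel
\[
h_1(x,y)\,e^{(1+\zeta)[b(x)-b(y)]}.
\]
Since $h_1$ is rapidly decreasing, this is an entire family of bounded
operators. Multiplication by $e^b$ identifies $H_1$ on $L^p(\tw)$ with $A:=A_0$.
By \eqref{transfer}, $C_0:=\sup_j\|A^j\|<\infty$. Moreover, under (ii) the
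operator $f\mapsto\sup_j|A^jf|$ is bounded, and under (iv) we have
$\|A^{j+1}-A^j\|\lesssim1/j$.

If the spectral radius of $A$ is less than $1$, then (v) holds for $\tw$, and
hence for $w$. Suppose, to the contrary, that it equals $1$. Since $A$ is
positive, Lemma \ref{wave} applies and yields a number $a$.

We claim that $a$ is real and positive. For real $\tau$,
\begin{equation}\label{conj}
A_{\ii\tau}=e^{\ii\tau b}Ae^{-\ii\tau b}.
\end{equation}
Taking $\zeta=\ii s$ and $j=N$ in \eqref{eqwave}, we get
$|e^{\ii as}|\le C_0$ for all real $s$. Hence $a$ is real. For
$\delta\in[0,1]$, the operator $A_{-\delta}$ is isometrically equivalent to
$H_1$ on $L^p(\tw^{1-\delta})$. Stein--Weiss interpolation with \eqref{gap}
therefore gives $\|A_{-\delta}^j\|\le C_0e^{-\gamma\delta j}$. Taking $\zeta=-s$
and $j=N$ in \eqref{eqwave}, we get $e^{-as}\le C_0e^{-\gamma s}$ for all $s>0$.
Hence $a\ge\gamma$, and the claim follows.

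By \eqref{conj}, for real $s$ with $\ii s\in Z$, estimate \eqref{eqwave} reads
\begin{equation}\label{plane}
\big\|A^j(e^{-\ii sb/N}\varphi)-e^{\ii asj/N}e^{-\ii sb/N}\varphi
\big\|_{L^p(\mu)}<\eta,\qquad0\le j\le N.
\end{equation}
We derive a contradiction in each case.

\emph{Case (1)} Statement (iv) holds. Fix $s>2\pi/a$, take $\eta:=1/4$, and let
$j_0:=N-\lfloor\pi N/(as)\rfloor\ge N/2$. As $N\to\infty$, we have
$|e^{\ii as}-e^{\ii asj_0/N}|\to2$. So \eqref{plane} gives
$\|A^N-A^{j_0}\|\ge1$ for large $N$. On the other hand,
$\|A^N-A^{j_0}\|\lesssim(N-j_0)/j_0\le2\pi/(as)$. This is impossible for large
$s$.

\emph{Case (2)} Statement (ii) holds. For $D\in\mathbb N$, let
\[
\chi(\theta):=\cos^{2D}(\pi\theta)=\sum_{|\ell|\le D}c_\ell e^{2\pi\ii\ell\theta},
\qquad c_\ell\ge0,\quad\sum_\ell c_\ell=1.
\]
Choose $J\in\mathbb N$ such that $\max_{1\le i\le J}\chi(\theta+i/J)\ge1/2$ for
all $\theta$. Apply \eqref{plane} with $s=2\pi\ell/a$ for $|\ell|\le D$, with
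$\eta:=1/(4J)$, and with $N$ a large multiple of $J$. The functions
$f_\theta:=\chi(\theta-b/(aN))\varphi$ then satisfy
$\|A^jf_\theta-f_{\theta+j/N}\|_{L^p(\mu)}\le\eta$ for $0\le j\le N$.
Consequently, for every $\theta$,
\[
\Big\|\max_{1\le i\le J}|A^{iN/J}f_\theta|\Big\|_{L^p(\mu)}
\ge\frac12-J\eta=\frac14.
\]
However, $\int_0^1\|f_\theta\|_{L^p(\mu)}^p\,d\theta=\int_0^1\chi^p\,d\theta$,
which tends to $0$ as $D\to\infty$. This contradicts the boundedness of
$\sup_j|A^jf|$, and the proposition is proved.
\end{proof}

\subsection{The Riesz Transform and the Proof of Theorem \ref{main}}\label{s32}

An absorption argument will require weights which are bounded above and below.
The next lemma provides them.

\begin{lemma}\label{trunc}
Let $S$ be a sublinear operator of norm at most $K$ on both $L^p(W)$ and
$L^p(\mu)$. Then, for any $0<c<c'$, its norm on
$L^p(\min\{\max\{W,c\},c'\})$ is at most $4K$.
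\end{lemma}

\begin{proof}
Let $V:=\max\{W,c\}$. Since $V\le W+c\le2V$, we have $\|S\|_V\le2K$. Write
$f=f_1+f_2$ with $f_1:=f\one_{\{V\le c'\}}$, and let $V':=\min\{V,c'\}$. Then
\[
\|Sf\|_{L^p(V')}\le\|Sf_1\|_{L^p(V)}+\|Sf_2\|_{L^p(c')}
\le2K\|f_1\|_{L^p(V')}+K\|f_2\|_{L^p(V')},
\]
which proves the lemma.
\end{proof}

\begin{proposition}\label{riesz}
Statement {\rm(iii)} of Theorem \ref{main} implies {\rm(vi)}.
\end{proposition}

\begin{proof}
By Lemma \ref{locnec}, $w\in A_p^{\loc}$. We first note that, for
$\varphi,\psi$ in the domain of $L^{1/2}$,
\begin{equation}\label{product}
\int|\varphi\psi|\,d\mu\lesssim
\int\big(|\varphi||\nabla\psi|+|\psi||\nabla\varphi|\big)\,d\mu.
\end{equation}
By density, it suffices to consider compactly supported Lipschitz functions. For
these, \eqref{product} follows from \eqref{cheeger} and the Leibniz rule. On a
graph, the Leibniz rule is the identity
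\[
\varphi(x)\psi(x)-\varphi(y)\psi(y)
=\varphi(x)[\psi(x)-\psi(y)]+\psi(y)[\varphi(x)-\varphi(y)],
\]
summed in absolute value over ordered pairs of neighbors.

Let $w_N:=\min\{\max\{w,1/N\},N\}$. Then $\sigma_N:=w_N^{1-p'}$ is a truncation
of $\sigma$ of the same kind. By \eqref{gap}, $\Lambda_N:=\|G\|_{w_N}$ is
finite. By \eqref{gap} and Proposition \ref{easy}, $R$ is bounded on $L^p(\mu)$
and on $L^{p'}(\mu)$. Lemma \ref{trunc} then shows that $R$ is bounded on
$L^p(w_N)$ and on $L^{p'}(\sigma_N)$, uniformly in $N$.

Let $f,g\ge0$ be bounded and compactly supported. We apply \eqref{product} to
$L^{-1/2}f$ and $L^{-1/2}g$. Since $L^{-1/2}$ has the same norm on $L^p(w_N)$
and on $L^{p'}(\sigma_N)$, we obtain
\begin{align*}
\int gGf\,d\mu&=\int L^{-1/2}f\cdot L^{-1/2}g\,d\mu
\lesssim\int\big(L^{-1/2}f\,|Rg|+L^{-1/2}g\,|Rf|\big)\,d\mu\\
&\lesssim\|L^{-1/2}\|_{w_N}\|f\|_{L^p(w_N)}\|g\|_{L^{p'}(\sigma_N)}.
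\end{align*}
Hence $\Lambda_N\le C_1\|L^{-1/2}\|_{w_N}$, with $C_1$ independent of $N$.

Positivity gives an estimate in the opposite direction. For $\tau\ge1$ and
$f\ge0$,
\[
L^{-1/2}f\le S_\tau f+\tau^{-1/2}Gf,\qquad
S_\tau:=\int_0^\tau t^{-1/2}H_t\,dt.
\]
By Lemma \ref{local}(ii) and the semigroup law, $S_\tau$ is bounded on $L^p(w)$.
By Lemma \ref{trunc}, $\|S_\tau\|_{w_N}\le C_\tau$ uniformly in $N$. Thus
\[
\Lambda_N\le C_1C_\tau+C_1\tau^{-1/2}\Lambda_N.
\]
Choosing $\tau$ with $C_1\tau^{-1/2}\le1/2$, we conclude that
$\sup_N\Lambda_N<\infty$. Finally, let $N\to\infty$ in
$\|Gf\|_{L^p(w_N)}\le\Lambda_N\|f\|_{L^p(w_N)}$, using Fatou's lemma on the left
and $w_N\le w+1$ on the right. This shows that $G$ is bounded on $L^p(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{easy}, statements (i), (v), and (vi) are equivalent and
imply the other three. The converse implications are Propositions \ref{heat} and
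\ref{riesz}.
\end{proof}

\section{Trees and Hyperbolic Spaces}\label{s4}

Let $o$ be the root of $T$, and let $x^{(j)}$ be the ancestor of $x$ at distance
$j$. As in \cite{YYZ}, we use the directional operators
\[
P_mf(x):=k^{-m}\sum_{y\in D_m(x)}f(y),\qquad Q_jf(x):=k^{-j}f(x^{(j)}),
\]
where $Q_jf(x):=0$ if $j>d(o,x)$. They satisfy $P_m=P_1^m$ and $Q_j=Q_1^j$.

\begin{lemma}\label{kernel}
On $T$, the kernel of $G$ is comparable to $k^{-d(x,y)}$. Let $\kappa$ be the
kernel of $L^{-1/2}$. If one of $x$ and $y$ is an ancestor of the other, and
$x'$ is a neighbor of $x$ with $d(x',y)>d(x,y)$, then
\[
\kappa(x,y)-\kappa(x',y)\gtrsim[1+d(x,y)]^{-1/2}k^{-d(x,y)}.
\]
\end{lemma}

\begin{proof}
For $\lambda\ge0$, let $g_\lambda$ be the symmetric kernel of
$(\lambda+L)^{-1}$. Let $F_\lambda(x,z):=\mathbb E_x[(1+\lambda)^{-\tau_z}]$,
where $\tau_z$ is the time at which the simple random walk first hits $z$, and
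paths that never hit $z$ contribute $0$. If $z$ lies on the path from $x$ to
$y$, the strong Markov property gives
$g_\lambda(x,y)=F_\lambda(x,z)g_\lambda(z,y)$.

If $z$ is the parent of $x$, then $F_\lambda(x,z)$ is the smaller root
$q_\lambda$ of $(k+1)(1+\lambda)q=1+kq^2$. Thus $q_0=1/k$, and
$q_\lambda\ge k^{-1}e^{-C\lambda}$ for $\lambda\in[0,1]$. For such $\lambda$ we
also have $g_\lambda(z,z)\sim1$, by the spectral gap. Hence
$g_\lambda(x,y)\sim q_\lambda^{d(x,y)}$ when one of $x$ and $y$ is an ancestor
of the other. For arbitrary $x$ and $y$ with last common ancestor $z$, it
follows that
\[
g_0(x,y)=g_0(x,z)g_0(z,y)/g_0(z,z)\sim k^{-d(x,y)}.
\]

From $x'$, the walk moves with probability at least $1/(k+1)$ to a child other
than $x$, and it then never returns with probability $1-1/k$. So
$F_\lambda(x',x)\le1-c$ with $c:=(1-1/k)/(k+1)$, and
$g_\lambda(x,y)-g_\lambda(x',y)\ge cg_\lambda(x,y)$ for all $\lambda\ge0$. We
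insert this into $\kappa=\pi^{-1}\int_0^\infty\lambda^{-1/2}g_\lambda\,d\lambda$
and keep only the range $\lambda\le1/[1+d(x,y)]$. This gives the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
By \cite[Theorem 1.3]{YYZ}, the condition $w\in\mathscr A_p$ is equivalent to
the boundedness of $M$ on $L^p(w)$, and also to the exponential decay on
$L^p(w)$ of the spherical averages $A_r^\circ$. By Lemma \ref{kernel}, for
$f\ge0$,
\begin{equation}\label{green}
Mf\lesssim Gf\sim\sum_{r\ge0}A_r^\circ f\lesssim\sum_{j,m\ge0}Q_jP_mf.
\end{equation}
Hence $w\in\mathscr A_p$ if and only if $G$ is bounded on $L^p(w)$. The latter
forces $w(x)\sim w(y)$ for neighbors. By Theorem \ref{main},
$\A_p(T)=\mathscr A_p$, and $R$ is bounded on $L^p(w)$ for these weights.

Conversely, suppose only that $R$ is bounded on $L^p(w)$. By the
Marcinkiewicz--Zygmund theorem,
\begin{equation}\label{MZ}
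\Big\|\Big(\sum_z|Rf_z|^2\Big)^{1/2}\Big\|_{L^p(w)}
\lesssim\Big\|\Big(\sum_z|f_z|^2\Big)^{1/2}\Big\|_{L^p(w)}.
\end{equation}
Let $\varphi\ge0$ be finitely supported, and let
$\ell_N:=\sum_{m=0}^{N-1}(1+m)^{-1}$. We make two choices of $\{f_z\}_{z\in T}$.

First, let $f_z:=\varphi\sum_{m<N}(1+m)^{-1/2}\one_{D_m(z)}$. Then
$\sum_z|f_z|^2\le\ell_N\varphi^2$. For $z\ne o$, Lemma \ref{kernel}, with $x=z$
and $x'$ the parent of $z$, gives
\[
|Rf_z|(z)\gtrsim\sum_{m<N}\frac{P_m\varphi(z)}{1+m}.
\]
Second, let $f_z:=\varphi(z)\one_{\{z\}}$. Then $\sum_z|f_z|^2=\varphi^2$.
Lemma \ref{kernel}, with $x'$ a child of $x$, and the Cauchy--Schwarz inequality
give
\[
\Big(\sum_z|Rf_z|^2(x)\Big)^{1/2}
\gtrsim\Big(\sum_{j<N}\frac{[Q_j\varphi(x)]^2}{1+j}\Big)^{1/2}
\ge\ell_N^{-1/2}\sum_{j<N}\frac{Q_j\varphi(x)}{1+j}.
\]
By \eqref{MZ}, both $S:=\one_{T\setminus\{o\}}P_1$ and $S:=Q_1$ therefore
satisfy
\[
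\Big\|\sum_{m<N}\frac{S^m}{1+m}\Big\|_w\lesssim\ell_N^{1/2},\qquad
N\in\mathbb N.
\]
In particular, $S$ is bounded. Its spectral radius $\rho$ lies in its spectrum,
so $\sum_{m<N}\rho^m/(1+m)\lesssim\ell_N^{1/2}$. Since $\ell_N\to\infty$, this
forces $\rho<1$.

The kernel of $\one_{\{o\}}P_1$ is finitely supported, so $P_1$ is bounded.
Also $P_m=P_1(\one_{T\setminus\{o\}}P_1)^{m-1}$ for $m\ge1$. Hence $\|P_m\|_w$
and $\|Q_j\|_w$ decay exponentially. By \eqref{green}, $G$ is bounded on
$L^p(w)$, and thus $w\in\mathscr A_p$.
\end{proof}

Let $M^{\loc}$ denote the uncentered maximal operator over balls of radius at
most $1$. By \eqref{lower}, $M^{\loc}f\lesssim H^0f$. Hence $M^{\loc}$ is
bounded on $L^p(w)$ for $w\in A_p^{\loc}$.

\begin{proof}[Proof of Corollary \ref{hyp}]
For $\ell\in\mathbb N$, let $\mathcal A_\ell^\circ f(x)$ be the integral of
$|f|$ over $B(x,\ell)\setminus B(x,\ell-1)$, divided by $\mu(B(x,\ell))$. By
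\cite[Theorem A]{Ra}, $M$ is bounded on $L^p(w)$ if and only if
$w\in A_p^{\loc}$ and $\|\mathcal A_\ell^\circ\|_w$ decays exponentially. The
kernel of $G$ is a constant times $\int_{d(x,y)}^\infty(\sinh s)^{1-n}\,ds$. It
is radial, decreasing, locally integrable, and comparable to $e^{-(n-1)d(x,y)}$
for $d(x,y)\ge1$. Therefore, for $f\ge0$,
\[
Mf\lesssim M^{\loc}f+Gf\qquad\text{and}\qquad
Gf\lesssim M^{\loc}f+\sum_{\ell\ge1}\mathcal A_\ell^\circ f.
\]
So $M$ is bounded on $L^p(w)$ exactly when Theorem \ref{main}(vi) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Start from the rooted binary tree and write $|x|:=d(o,x)$. Join the two vertices
of depth $1$. On the $2^N$ vertices of each depth $N\ge2$, place a connected
cubic graph, chosen so that these graphs form an expander family. The resulting
graph $X$ has bounded degree. It is nonamenable because the binary tree spans
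it. Let $w(x):=2^{-|x|}$. Then $Lw=0$ off the root, and $Lw(o)>0$. By Jensen's
inequality, $I-L$ is a contraction on $L^2(w)$. Hence so is $H_t$, and the
binomial series shows that $L^{1/2}$ is bounded on $L^2(w)$.

We claim that
\begin{equation}\label{grad}
\|\nabla u\|_{L^2(w)}\lesssim\|Lu\|_{L^2(w)},\qquad u\in L^2(w).
\end{equation}
Averaging over each depth is an orthogonal projection which commutes with $L$,
so its kernel and its range can be treated separately. If $u$ has mean zero on
each depth, then $\|u\|_{L^2(w)}\lesssim\|\nabla u\|_{L^2(w)}$ by the expander
property. Moreover,
\[
\operatorname{Re}\int\bar u\,Lu\,w\,d\mu
=\int|\nabla u|^2w\,d\mu+\frac12\int|u|^2Lw\,d\mu\ge\|\nabla u\|_{L^2(w)}^2.
\]
These two inequalities give \eqref{grad} for such $u$. If $u(x)=u_{|x|}$ is
radial, then $\|u\|_{L^2(w)}\sim\|(u_N)\|_{\ell^2}$. With
$\delta_N:=u_N-u_{N+1}$ and $\delta_{-1}:=0$, we have
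$\mu(x)Lu(x)=2\delta_{|x|}-\delta_{|x|-1}$. Since
$\|(\delta_N)\|_{\ell^2}\le\|(2\delta_N-\delta_{N-1})\|_{\ell^2}$, the claim
holds for radial $u$ as well.

For finitely supported $f$, we have $u:=L^{-1/2}f\in L^2(\mu)\subset L^2(w)$.
So \eqref{grad} yields
$\|Rf\|_{L^2(w)}\lesssim\|L^{1/2}f\|_{L^2(w)}\lesssim\|f\|_{L^2(w)}$. On the
other hand, $u:=\one_{\{|x|\le N\}}$ satisfies $GLu=u$,
$\|u\|_{L^2(w)}\sim\sqrt N$, and $\|Lu\|_{L^2(w)}\lesssim1$. Thus $G$ is
unbounded on $L^2(w)$, and $w\notin\A_2(X)$ by Theorem \ref{main}.
\end{proof}

\section{Applications}\label{s5}

We finish by showing that $\A_p(X)$ has the structural properties which make
$A_p$ useful.

\subsection{The Open Property}

\begin{theorem}
Let $p\in(1,\infty)$ and $w\in\A_p(X)$. Then there exist $\delta>0$ and
$q_0\in(1,p)$ such that $w^{1+\delta}\in\A_p(X)$ and $w\in\A_q(X)$ for all
$q\in[q_0,\infty)$.
\end{theorem}

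\begin{proof}
Let $\delta>0$ be small and $q_0:=(p+\delta)/(1+\delta)$. The classical reverse
H\"older inequality in coordinates, together with Lemma \ref{chain}, gives
$w^{1+\delta}\in A_p^{\loc}$, $w\in A_{q_0}^{\loc}$, and
$\langle w^{1+\delta}\rangle_{B(x,1)}\sim\tw(x)^{1+\delta}$. On a graph these
facts are trivial.

Let $A_\zeta$ be as in the proof of Proposition \ref{heat}. Since
$\|A_0^j\|<1$ for some $j$, continuity gives $\|A_\delta^j\|<1$ for small
$\delta$. Thus $H_t$ decays exponentially on $L^p(\tw^{1+\delta})$.
Stein--Weiss interpolation with $L^1(\mu)$, with parameter $p/(p+\delta)$, gives
decay on $L^{q_0}(\tw)$. Interpolation with $L^\infty$ then gives decay on
$L^q(\tw)$ for $q\ge q_0$. The conclusion follows from \eqref{transfer} and
Theorem \ref{main}.
\end{proof}

\subsection{Extrapolation and Vector-Valued Inequalities}

The next proof is that of Rubio de Francia \cite{RdF}, with $G+M^{\loc}$ in the
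role of $M$.

\begin{theorem}\label{extra}
Let $p_0\in(1,\infty)$, let $\Psi$ be an increasing function, and let
$f,g\ge0$ be measurable. Suppose that
$\|g\|_{L^{p_0}(W)}\le\Psi([W]_{p_0})\|f\|_{L^{p_0}(W)}$ for all
$W\in\A_{p_0}(X)$. Then, for any $p\in(1,\infty)$ and $w\in\A_p(X)$, we have
$\|g\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$, with a constant independent of $f$ and
$g$.
\end{theorem}

\begin{proof}
We may assume that $\|f\|_{L^p(w)}=1$. Let $\varphi\ge0$ satisfy
$\|\varphi\|_{L^{p'}(\sigma)}=1$. The operator $S:=G+M^{\loc}$ is bounded on
$L^p(w)$ and on $L^{p'}(\sigma)$, with norms at most $K$, say. Let
\[
v:=\sum_{j\ge0}(2K)^{-j}S^jf,\qquad u:=\sum_{j\ge0}(2K)^{-j}S^j\varphi.
\]
Then $f\le v$, $\varphi\le u$, $Sv\le2Kv$, $Su\le2Ku$, and $\int uv\,d\mu\le4$.
Let $W:=uv^{1-p_0}$. The bounds for $M^{\loc}u$ and $M^{\loc}v$ give
$[W]_{A_{p_0}^{\loc}}\le(2K)^{p_0}$. The computation \eqref{schur}, with $G$ in
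place of $H_t$, shows that $G$ has norm at most $2K$ on $L^{p_0}(W)$. Hence
$W\in\A_{p_0}(X)$ with controlled constant, and
\[
\int g\varphi\,d\mu\le\|g\|_{L^{p_0}(W)}\Big(\int uv\,d\mu\Big)^{1/p_0'}
\lesssim\|v\|_{L^{p_0}(W)}=\Big(\int uv\,d\mu\Big)^{1/p_0}\lesssim1.
\]
Taking the supremum over $\varphi$ proves the theorem.
\end{proof}

Proposition \ref{easy} and Theorem \ref{extra}, with $p_0=q$, yield the
following inequalities of Fefferman--Stein type.

\begin{corollary}
Let $p,q\in(1,\infty)$, $w\in\A_p(X)$, and $S\in\{H^*,R\}$. Then
\[
\Big\|\Big(\sum_j|Sf_j|^q\Big)^{1/q}\Big\|_{L^p(w)}
\lesssim\Big\|\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\|_{L^p(w)}.
\]
\end{corollary}

\begin{thebibliography}{99}\small
\bibitem{AO} J. Antezana and S. Ombrosi, Weighted maximal inequalities on
hyperbolic spaces, arXiv:2305.14473.
\bibitem{AM} P. Auscher and J. M. Martell, Weighted norm inequalities,
off-diagonal estimates and elliptic operators. IV, Math. Z. 260 (2008).
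\bibitem{BM} N. Badr and J. M. Martell, Weighted norm inequalities on graphs,
J. Geom. Anal. 22 (2012).
\bibitem{BJR} A. Bellow, R. Jones and J. Rosenblatt, Almost everywhere
convergence of convolution powers, Ergodic Theory Dynam. Systems 14 (1994).
\bibitem{Bu} P. Buser, A note on the isoperimetric constant, Ann. Sci. \'Ecole
Norm. Sup. 15 (1982).
\bibitem{CLY} S. Y. Cheng, P. Li and S.-T. Yau, On the upper estimate of the
heat kernel of a complete Riemannian manifold, Amer. J. Math. 103 (1981).
\bibitem{CF} R. Coifman and C. Fefferman, Weighted norm inequalities for maximal
functions and singular integrals, Studia Math. 51 (1974).
\bibitem{CJR} R. Coifman, P. W. Jones and J. L. Rubio de Francia, Constructive
decomposition of BMO functions and factorization of $A_p$ weights, Proc. Amer.
Math. Soc. 87 (1983).
\bibitem{Da} E. B. Davies, Heat Kernels and Spectral Theory, Cambridge
University Press, 1989.
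\bibitem{Do} J. Dodziuk, Difference equations, isoperimetric inequality and
transience of certain random walks, Trans. Amer. Math. Soc. 284 (1984).
\bibitem{DKP} K. Domelevo, C. Kriegler and S. Petermichl, $H^\infty$ calculus
for submarkovian semigroups on weighted $L^2$ spaces, arXiv:1910.03979.
\bibitem{GRS} P. Ganguly, T. Rana and J. Sarkar, Weighted estimates for
Hardy--Littlewood maximal functions on harmonic $NA$ groups, arXiv:2307.10806.
\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, Weighted norm inequalities
for the conjugate function and Hilbert transform, Trans. Amer. Math. Soc. 176
(1973).
\bibitem{J} P. W. Jones, Factorization of $A_p$ weights, Ann. of Math. 111
(1980).
\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger
operator, Acta Math. 156 (1986).
\bibitem{Lo} N. Lohou\'e, Comparaison des champs de vecteurs et des puissances
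du laplacien sur une vari\'et\'e riemannienne \`a courbure non positive,
J. Funct. Anal. 61 (1985).
\bibitem{M} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal
function, Trans. Amer. Math. Soc. 165 (1972).
\bibitem{NT} A. Naor and T. Tao, Random martingales and localization of maximal
inequalities, J. Funct. Anal. 259 (2010).
\bibitem{OR} S. Ombrosi and I. P. Rivera-R\'{\i}os, Weighted $L^p$ estimates on
the infinite rooted $k$-ary tree, Math. Ann. 384 (2022).
\bibitem{Ra} T. Rana, Muckenhoupt weights for the Hardy--Littlewood maximal
operator on hyperbolic spaces, arXiv:2610.26818.
\bibitem{Ro} J. Roe, An index theorem on open manifolds. I, J. Differential
Geom. 27 (1988).
\bibitem{RdF} J. L. Rubio de Francia, Factorization theory and $A_p$ weights,
Amer. J. Math. 106 (1984).
\bibitem{Ry} V. S. Rychkov, Littlewood--Paley theory and function spaces with
$A_p^{\loc}$ weights, Math. Nachr. 224 (2001).
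\bibitem{S70} E. M. Stein, Topics in Harmonic Analysis Related to the
Littlewood--Paley Theory, Princeton University Press, 1970.
\bibitem{S93} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{Str} J.-O. Str\"omberg, Weak type $L^1$ estimates for maximal functions
on non-compact symmetric spaces, Ann. of Math. 114 (1981).
\bibitem{YYZ} D. Yang, W. Yuan and M. Zhang, Hardy--Littlewood maximal operator
and two-layer Muckenhoupt weights on infinite rooted $k$-ary trees,
arXiv:2609.12844.
\end{thebibliography}

\end{document}
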